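\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cut}[1]{\lVert #1\rVert_{\square}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[A blow-up lemma for quasirandom hypergraphs]{A blow-up lemma for every notion of hypergraph quasirandomness}
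\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every notion $\cQ$ of uniform density, large $\cQ$-dense $k$-graphs of density $d>1-1/t$ and minimum vertex degree $\Omega(n^{k-1})$ contain all spanning $(\cQ,t)$-degenerate $k$-graphs of bounded degree that satisfy a rooting condition. The bound $1-1/t$ is best possible. The case $t=1$, where any positive density suffices, is a spanning version of the counting lemma for quasirandom hypergraphs. In particular, the theorem on tight Hamilton cycles in cherry-quasirandom 3-graphs extends to all bounded-degree triangulations of connected surfaces with boundary that have linearly many vertices of even degree.
\end{abstract}
\maketitle

\section{Introduction}
Finding spanning subgraphs is one of the basic problems of extremal combinatorics. In a quasirandom graph of positive density, a linear minimum degree forces a Hamilton cycle. By the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, it even forces every spanning graph of bounded degree. Hypergraphs have many inequivalent notions of quasirandomness, and their spanning subgraphs have mostly been studied one family at a time. See~\cite{LM1,LM2} for perfect packings, \cite{LMM} for loose cycles, and~\cite{AL,APS1,APS2,CHL,GH,LWZ,Shu} for tight cycles.

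We work with $k$-uniform hypergraphs ($k$-graphs). The \emph{degree} of a vertex is the number of edges containing it, and $\delta_1(H)$ is the minimum degree of $H$. Two vertices are \emph{adjacent} if they lie in a common edge. Distances and the neighbourhood $N(x)$ refer to this relation. The \emph{star} of $x$ consists of $x$ and the edges containing it, and the \emph{link} of $x$ is the $(k-1)$-graph on $N(x)$ obtained by deleting $x$ from these edges.

The theory of quasirandom graphs~\cite{CGW} was extended to $k$-graphs in full generality in~\cite{ACHPS,Tow}. For $u\in V^I$ and $S\subseteq I$ let $u_S$ be the restriction of $u$ to $S$. Given a family $\cS$ of subsets of $I$, an \emph{$\cS$-cylinder} is a set of the form
\[
\{u\in V^I: u_S\in G_S\text{ for all }S\in\cS\},\qquad\text{where }G_S\subseteq V^S .
\]
Throughout, $\cQ$ is a family of proper subsets of $[k]$ whose union is $[k]$. A $k$-graph $H$ on a set $V$ of $n$ vertices is \emph{$(\rho,d,\cQ)$-dense} if in every $\cQ$-cylinder $K\subseteq V^{[k]}$ at least $d|K|-\rho n^k$ tuples form an edge. For $k=3$ and $\cQ=\{\{1,2\},\{2,3\}\}$ we say \emph{$(\rho,d)$-cherry-dense}.

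The following conjecture of Aigner-Horev and Levy~\cite{AL} was proved by Gan and Han and, independently, by Ara\'ujo, Piga and Schacht.

\begin{theorem}\cite{APS1,GH}\label{thm:GH}
Given $\alpha,d\in(0,1]$, there is $\rho>0$ such that every sufficiently large $(\rho,d)$-cherry-dense $3$-graph $H$ on $n$ vertices with $\delta_1(H)\ge\alpha\binom n2$ contains a tight Hamilton cycle.
\end{theorem}

Very recently this was extended to all $k$ and all $\cQ$ containing two $(k-1)$-sets~\cite[Theorem~1.4]{APS2}. We address the general question behind these results: which spanning subgraphs of bounded degree does $\cQ$-denseness force?

An edge $e$ is \emph{$\cQ$-attached} to a set $E'$ of edges if some bijection $e\to[k]$ maps each of the sets $e\cap f$, $f\in E'$, into a member of $\cQ$. A \emph{$t$-ordering} of a $k$-graph $F$ is an ordered partition of $E(F)$ into \emph{batches} $E_1,\dots,E_m$ of at most $t$ edges each. It is a \emph{$(\cQ,t)$-ordering} if every edge of $E_j$ is $\cQ$-attached to $E_1\cup\dots\cup E_{j-1}$, and then $F$ is \emph{$(\cQ,t)$-degenerate}. For cherries this means that every nonempty subgraph has a pair lying in at least one and at most $t$ of its edges.

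The $(\cQ,1)$-degenerate $k$-graphs are called \emph{$\cQ$-simple}. They are the $k$-graphs covered by the counting lemma for $\cQ$-quasirandomness~\cite{ACHPS,Tow}, which concerns subgraphs of constant size. A set $X\subseteq V(F)$ is a \emph{root set} of an ordering if the stars of its vertices are pairwise vertex-disjoint, each of these stars is a union of batches, and these batches precede all others.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $t,\Delta\ge1$ be integers, let $\alpha,\beta\in(0,1]$ and let $1-1/t<d\le1$. There exist $\rho>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and all $\cQ$. Let $H$ be an $n$-vertex $(\rho,d,\cQ)$-dense $k$-graph with $\delta_1(H)\ge\alpha\binom n{k-1}$. Let $F$ be an $n$-vertex $k$-graph of maximum degree at most $\Delta$. Suppose that $F$ has a $(\cQ,t)$-ordering with a root set of at least $\beta n$ vertices, each with a $(k-1)$-partite link. Then $H$ contains a copy of $F$.
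\end{theorem}

No bandwidth or separability assumption is made on $F$. If $\cQ$ contains two $(k-1)$-sets, then each edge of a long tight cycle is $\cQ$-attached to all the others, and the links are $(k-1)$-partite tight paths. So the case $t=1$ contains Theorem~\ref{thm:GH} and~\cite[Theorem~1.4]{APS2}. Isolated vertices may serve as roots. Hence \emph{every} $(\cQ,t)$-degenerate $k$-graph with bounded degree and at most $(1-\beta)n$ vertices is contained in $H$.

The degeneracy and density assumptions are optimal in the following sense. Call a fixed $k$-graph $C$ \emph{$d$-avoidable} if for every $\alpha<1$ there are $\Delta$ and $\beta>0$ with the following property. For all $\rho>0$ and large $n$, some $n$-vertex $(\rho,d,\cQ)$-dense $k$-graph $H$ with $\delta_1(H)\ge\alpha\binom n{k-1}$ fails to contain some $n$-vertex $k$-graph $F$ of maximum degree at most $\Delta$, where $F$ consists of at least $\beta n$ isolated vertices and of copies of $C$ that pairwise share at most one vertex. Such an $F$ is $(\cQ,t)$-degenerate whenever $C$ is.

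\begin{theorem}\label{thm:sharp}
Let $k\ge3$.
\begin{enumerate}[label=(\alph*)]
\item Every $k$-graph that is not $\cQ$-simple is $\frac13$-avoidable.
\item If $t\ge2$ and some $(k-1)$-subset of $[k]$ is not in $\cQ$, then some $(\cQ,t)$-degenerate $k$-graph is $(1-\frac1t)$-avoidable.
\end{enumerate}
\end{theorem}

If $\cQ$ contains all $(k-1)$-sets, then every $k$-graph is $\cQ$-simple. For every other $\cQ$, the density threshold in Theorem~\ref{thm:main} is thus exactly $1-1/t$. Moreover, the $\cQ$-simple $k$-graphs are exactly those that are not $d$-avoidable for any $d>0$.

Neither condition on the roots can be dropped. A host may be complete apart from $o(n)$ vertices with dense $(k-1)$-partite links, so linearly many links of $F$ must be $(k-1)$-partite. Further, a tight path is $\{\{1\},\{2,3\}\}$-simple and has bipartite links, but~\cite[Construction~1]{APS2} gives hosts of density $1/4-o(1)$ and quadratic minimum degree with no spanning tight path.

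For cherries we obtain the following concrete statement.

\begin{corollary}\label{cor:cherry}
Given $\alpha,\beta,d\in(0,1]$ and $\Delta$, there exist $\rho>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $H$ be an $n$-vertex $(\rho,d)$-cherry-dense $3$-graph with $\delta_1(H)\ge\alpha\binom n2$. Let $F$ be an $n$-vertex $3$-graph of maximum degree at most $\Delta$ in which at least $\beta n$ vertices have bipartite links. Then $H$ contains $F$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item Every edge of $F$ contains a pair that lies in no other edge.
\item $F$ triangulates a connected surface with nonempty boundary.
\item Every pair lies in at most $t$ edges of $F$, and $d>1-1/t$.
\end{enumerate}
\end{corollary}

In a triangulated surface, a link is bipartite exactly when the vertex has even degree or lies on the boundary. By the remark above, (ii) therefore characterises the bounded-degree triangulations of connected surfaces with boundary that are forced at every positive density and degree. Part (iii) covers closed surfaces for $d>1/2$. We do not know whether any $d>0$ suffices for large connected closed surfaces. Our results are sharp for classes of $k$-graphs, and an individual $F$ may have a smaller threshold.

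Theorem~\ref{thm:main} follows from a blow-up lemma that does not mention quasirandomness. It says that if each batch can be added locally, then all of $F$ can be embedded. Let $F$ and $H$ have vertex partitions $X_1\cup\dots\cup X_r$ and $V=V_1\cup\dots\cup V_r$ with $|X_i|=|V_i|$ for all $i$, and let $n=|V|$. Edges may meet a class more than once. A map from a subset of $V(F)$ to $V$ is \emph{partite} if it sends vertices of $X_i$ to $V_i$ for all $i$.

For a batch $E_j$ with vertex set $W_j$, let $\cS_j$ consist of the singletons in $W_j$ and all sets $e\cap f$ with $e\in E_j$ and $f\in E_1\cup\dots\cup E_{j-1}$. The batch is \emph{$(\rho,c)$-extendable} if every $\cS_j$-cylinder $K\subseteq V^{W_j}$ consisting of partite maps contains at least $c|K|-\rho n^{|W_j|}$ maps that send each edge of $E_j$ onto an edge of $H$.

\begin{theorem}\label{thm:blowup}
Given integers $k\ge2$ and $t,\Delta\ge1$ and reals $\alpha,\beta,c\in(0,1]$, there exist $\rho>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $F$ and $H$ be $n$-vertex $k$-graphs partitioned as above. Suppose that $F$ has maximum degree at most $\Delta$ and a $t$-ordering with a root set $X$ such that
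\begin{enumerate}[label=(B\arabic*)]
\item $|X\cap X_i|\ge\beta n$ for every $i$;\label{B1}
\item every batch is $(\rho,c)$-extendable;\label{B2}
\item for all $i$, $x\in X\cap X_i$ and $v\in V_i$, at least $\alpha n^{|N(x)|}$ partite maps $\omega\in V^{N(x)}$ satisfy $\omega(f)\cup\{v\}\in E(H)$ for every edge $f$ in the link of $x$.\label{B3}
\end{enumerate}
Then there is a partite embedding of $F$ into $H$.
\end{theorem}

For $k=2$ this contains the basic form of the graph blow-up lemma. The closest earlier results for hypergraphs are the following. Keevash's blow-up lemma~\cite{Kee} embeds arbitrary bounded-degree hypergraphs, but into complexes that are regular in the strongest sense, and Ehard and Joos~\cite{EJ} work in typical hosts. For general $\cQ$, Lenz and Mubayi~\cite{LM2} found perfect packings by suitable $\cQ$-simple $k$-graphs of constant size. Cheng and Staden~\cite{CS} proved a blow-up lemma for a family of linear 3-graphs in weakly superregular triples, and asked which 3-graphs embed there. The bandwidth theorem of Lang and Sanhueza-Matamala~\cite{LS} treats spanning subgraphs with a path-like structure.

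\subsection{Proof ideas}
The main difficulty is that the batches may depend on each other in chains of unbounded length, as the triangles of a disc do. The counting lemma loses an error term at each edge, and embedding vertex by vertex runs into global obstructions. For example, colour the pairs of $V$ randomly from $\mathbb Z_2$ and let the edges be the triples of colour sum zero. This 3-graph is cherry-dense, yet a closed curve must have sum zero if it is to bound a disc, however long it is. We therefore separate the proof into three parts.
\begin{itemize}
\item Labelling: we regularise $H$ and decide in advance which class of the regular partition each subset of each edge of $F$ will use. This is done batch by batch, and it is the only place where \ref{B2} is needed.
\item Embedding: we embed almost all of $F$ according to the labels, in a bounded number of rounds that are unrelated to the batches.
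\item Absorption: the omitted vertices of $F$ are roots. Their links are placed so that the uncovered vertices of $H$ can be inserted by switchings.
\end{itemize}
Embedding in rounds goes back to R\"odl and Ruci\'nski~\cite{RR}, and keeping track of the non-edges among the candidates follows Keevash~\cite{Kee}. The switchings are in the spirit of the reservoir method of~\cite{BMPP}. We use the hypergraph regularity lemma, but no earlier blow-up lemma.

\section{Tools}
We write $a\ll b$ if $a$ is chosen sufficiently small in terms of $b$. Unless stated otherwise, expectations are over uniformly random maps to $V$. For a $k$-tuple $u$ let $\one_H(u)=1$ if $u$ forms an edge of $H$, and $\one_H(u)=0$ otherwise. The \emph{cut norm} of $f\colon V^S\to\mathbb R$ is
\[
\cut f=\max\Big|\Ex_u\, f(u)\prod_{y\in S}g_y(u_{S\setminus\{y\}})\Big|,
\]
where the $g_y$ range over functions with values in $[-1,1]$. If $|S|=1$, then $\cut f=|\Ex f|$.

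We use the regularity lemma in the form given by Elek and Szegedy; see also~\cite{RS}.

\begin{lemma}\cite[Theorem~2]{ES}\label{lem:reg}
Given $k\ge2$, $\nu>0$ and $\eps\colon\mathbb N\to(0,1)$, there exist $L$ and $n_0$ such that the following holds. For every $k$-graph $H$ on a set $V$ of $n\ge n_0$ vertices there are $\ell\le L$ and a colouring $\chi$, with $\ell$ colours, of the nonempty subsets of $V$ of size at most $k$, with two properties.
\begin{enumerate}[label=(\arabic*)]
\item Let $2\le j\le k$ and let $a$ be a colour. Define $w\colon V^{[j]}\to\{0,\ell\}$ by $w(u)=\ell$ if and only if $u$ is injective and its image has colour $a$. Then $\cut{w-1}\le\eps(\ell)$.
\item There is a $k$-graph $H^*$ on $V$ with $|E(H)\triangle E(H^*)|\le\nu\binom nk$ such that, for injective $u\in V^{[k]}$, the value $\one_{H^*}(u)$ depends only on $(\chi(u(S)))_{\emptyset\ne S\subseteq[k]}$.
\end{enumerate}
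\end{lemma}

In~\cite{ES}, property (1) is stated with unordered cylinder intersections. The form above follows by splitting $V$ randomly into $j$ parts and restricting to tuples that cross the parts in order. The factor lost depends only on $k$ and $\ell$, so it can be absorbed in the function $\eps$.

The following standard counting lemma will be used many times.

\begin{lemma}\label{lem:count}
Let $\cT$ be a family of nonempty subsets of a finite set $I$, and let $\lambda\ge1$. For $T\in\cT$ let $w_T\colon V^T\to[0,\lambda]$ satisfy $\cut{w_T-1}\le\eps$. Let $g\colon V^I\to[-1,1]$ be a product of functions with values in $[-1,1]$, each depending on a set of coordinates that contains no member of $\cT$. Then
\[
\Big|\Ex\, g\cdot\Big(\prod_{T\in\cT}w_T-1\Big)\Big|\le|\cT|\lambda^{|\cT|}\eps .
\]
\end{lemma}

\begin{proof}
List $\cT$ as $T_1,T_2,\dots$ in order of nondecreasing size and write $\prod_jw_{T_j}-1=\sum_j(w_{T_j}-1)\prod_{i<j}w_{T_i}$. In the $j$th term, fix the coordinates outside $T_j$. Each factor of $g\prod_{i<j}w_{T_i}$ misses some coordinate of $T_j$, so the term contributes at most $\lambda^{j-1}\eps$.
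\end{proof}

The next lemma is a standard use of dependent random choice (see~\cite{FS}). It will split the host into groups of vertices that can replace each other.

\begin{lemma}\label{lem:group}
Let $(A_u)_{u\in U_0}$ be a nonempty finite family of events, each of probability at least $\alpha$. There is $U\subseteq U_0$ with $|U|\ge\alpha|U_0|/4$ such that, for each $v\in U$, all but at most $\alpha|U|/16$ elements $u\in U$ satisfy $\Pro(A_u\cap A_v)\ge\alpha^3/128$.
\end{lemma}

\begin{proof}
Call $(v,u)$ bad if $\Pro(A_u\cap A_v)<\alpha^3/128$. For a random point $\omega$ let $U'=\{u:\omega\in A_u\}$, and let $Z$ count the bad ordered pairs in $U'$. Then
\[
\Ex\big[|U'|^2-64Z/\alpha\big]\ge\alpha^2|U_0|^2-\alpha^2|U_0|^2/2 .
\]
So for some $\omega$ we have $|U'|\ge\alpha|U_0|/2$ and $Z\le\alpha|U'|^2/64$. At most half of the elements of $U'$ are the first entry of more than $\alpha|U'|/32$ of these bad pairs. The others form $U$.
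\end{proof}

We now turn to the embedding lemma. A \emph{$(D,\Lambda,\eps)$-frame} on $V$ consists of the following data.
\begin{itemize}
\item A partition of $V$ into \emph{parts} of size at least $n/\Lambda$.
\item A simplicial complex $\cK$ on a set $I$, in which each vertex lies in at most $D$ faces. Faces are nonempty, and two vertices are adjacent if they form a face.
\item A part $P_x$ for each $x\in I$.
\item For each face $S$, a function $w_S\colon V^S\to[0,\Lambda]$ that is constant on its support and satisfies $\cut{w_S-1}\le\eps$. For vertices we require $w_x=(n/|P_x|)\one_{P_x}$.
\end{itemize}
For $W\subseteq I$, the \emph{weight} of a set $B\subseteq V^W$ is $\Ex\,\one_B\prod_{S\in\cK,\,S\subseteq W}w_S$.

\begin{lemma}\label{lem:embed}
Suppose that $\delta\ll\gamma\le\zeta\ll\kappa,1/D$ and $1/n\ll\eps\ll\delta,1/\Lambda$. Let $H$ be a $k$-graph on $V$, and consider a $(D,\Lambda,\eps)$-frame on $V$ together with the following.
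\begin{enumerate}[label=(E\arabic*)]
\item Each part $P$ equals $P_x$ for at most $(1-\gamma)|P|$ vertices $x\in I$.\label{E1}
\item $\cE$ is a set of $k$-element faces. For $e\in\cE$, the set $\{u\in V^e:\one_H(u)=0\}$ has weight at most $\delta$.\label{E2}
\item The \emph{blocks} $N_1,\dots,N_s\subseteq I$ have size at most $D$ and pairwise distance at least $4$. Each part $P$ equals $P_x$ for at most $\zeta|P|$ vertices $x$ lying in blocks. Each block has a \emph{target} $B_j\subseteq V^{N_j}$ of weight at least $\kappa$.\label{E3}
\item There are at most $n^{D+1}$ \emph{tests}. A test consists of a set $J\subseteq[s]$ with $|J|\ge\gamma n$ and of sets $B_j'\subseteq B_j$, $j\in J$, of weight at least $\kappa$.\label{E4}
\end{enumerate}
Then there is an injection $\phi\colon I\to V$ with $\phi(x)\in P_x$ for all $x\in I$, $\phi(e)\in E(H)$ for all $e\in\cE$, and $\phi_{N_j}\in B_j$ for all $j$, such that in every test $\phi_{N_j}\in B'_j$ holds for at least $\kappa|J|/8$ indices $j\in J$.
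\end{lemma}

Note that $\delta$ need not be small compared with $1/\Lambda$.

\begin{proof}
In this proof, constants hidden by $O(\cdot)$ depend only on $D$ and $\Lambda$. Put $p=D^3$, $\eps_i=\eps^{2^{-i}}$ and $\delta_i=\delta^{2^{-i}}$, and choose $\eta$ with $\eps\ll\eta\ll\delta,1/\Lambda$.

A \emph{piece} is a nonempty block or a single vertex outside the blocks. The blocks form round $0$. Greedily distribute the other pieces over rounds $1,\dots,p$ so that pieces of the same round have distance at least $4$. In every part $P$ fix disjoint \emph{reserves} $P^1,\dots,P^p$ of size $\lfloor\gamma|P|/(2p)\rfloor$. For a vertex $x$ of round $i\ge1$ put $Z_x=P_x^i$.

Let $\phi$ be a partial map from $I$ to $V$. For a face $T$ and a set $W$, both disjoint from $\dom\phi$, and for $e\in\cE$, define
\begin{gather*}
w_T^\phi(u)=\prod_{S\in\cK:\ S\setminus\dom\phi=T}w_S\big((\phi\cup u)_S\big),\qquad
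w^\phi[W]=\prod_{T\in\cK:\ T\subseteq W}w^\phi_T,\\
m_e^\phi=\Ex_{u\in V^{e\setminus\dom\phi}}\big(1-\one_H((\phi\cup u)_e)\big)\,w^\phi[e\setminus\dom\phi](u).
\end{gather*}
Note that $0\le w_T^\phi\le\Lambda^D$. We call $\phi$ \emph{$i$-good} if
\begin{enumerate}[label=(G\arabic*)]
\item $\cut{w_T^\phi-1}\le\eps_i$ for every face $T$ disjoint from $\dom\phi$;\label{G1}
\item $|\Ex\,\one_{Z_x}(w_x^\phi-w_x)|\le\eps_i$ for every $x\notin\dom\phi$ outside the blocks;\label{G2}
\item $m_e^\phi\le\delta_i$ for every $e\in\cE$.\label{G3}
\end{enumerate}
The empty map is $0$-good. If $\dom\phi=I$, then $m_e^\phi=1-\one_H(\phi_e)$, so \ref{G3} implies that $\phi(e)$ is an edge.

\begin{claim}
Let $i\le p$, let $\phi$ be $i$-good, and let $W$ be a piece disjoint from $\dom\phi$. Call $\omega\in V^W$ \emph{admissible} if $\phi\cup\omega$ is $(i+1)$-good. Then
\begin{equation}\label{eq:adm}
\Ex_\omega\,\one[\omega\text{ is not admissible}]\,w^\phi[W](\omega)\le\delta_{p+2}.
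\end{equation}
Moreover, for every $Y\subseteq V$ and $x\notin W\cup\dom\phi$,
\begin{equation}\label{eq:mix}
\Ex_\omega\big|\Ex\,\one_Y(w_x^{\phi\cup\omega}-w_x^\phi)\big|=O(\eps_i).
\end{equation}
\end{claim}

To prove the claim, let $T$ be a face disjoint from $W\cup\dom\phi$, and let $\cT$ be the family of faces $T\cup T'$ with $\emptyset\ne T'\subseteq W$. Then
\begin{equation}\label{eq:update}
w_T^{\phi\cup\omega}(u)=w_T^\phi(u)\prod_{S\in\cT}w_S^\phi\big((\omega\cup u)_S\big).
\end{equation}
For each $\omega$ choose functions $g_y^\omega$ attaining the cut norm of $w_T^{\phi\cup\omega}-w_T^\phi$, with a positive sign. Regard them as functions of the coordinates in $W\cup T\setminus\{y\}$. Neither this set nor $T$ contains a member of $\cT$. So Lemma~\ref{lem:count} and \ref{G1} give
\begin{equation}\label{eq:inherit}
\Ex_\omega\cut{w_T^{\phi\cup\omega}-w_T^\phi}=O(\eps_i).
\end{equation}
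The same argument with $T=\{x\}$ and the additional factor $\one_Y$ proves~\eqref{eq:mix}.

Next let $e\in\cE$ and $e'=e\setminus(W\cup\dom\phi)$. By~\eqref{eq:update}, $w^\phi[W](\omega)\,w^{\phi\cup\omega}[e'](u)=w^\phi[W\cup e'](\omega\cup u)$. Lemma~\ref{lem:count} lets us delete from the last product all factors $w_T^\phi$ with $T\not\subseteq e$. Hence
\begin{equation}\label{eq:mart}
\Ex_\omega\,w^\phi[W](\omega)\,m_e^{\phi\cup\omega}=m_e^\phi+O(\eps_i)\le2\delta_i.
\end{equation}

The choice of $\omega$ affects only faces within distance $1$ of $W$, and there are at most $D^3$ of these. By~\eqref{eq:mix}, \eqref{eq:inherit} and Markov's inequality, \ref{G1} or \ref{G2} fails with index $i+1$ for an $O(\eps_{i+1})$ proportion of all $\omega$. By~\eqref{eq:mart}, those $\omega$ for which \ref{G3} fails contribute at most $2D^3\delta_i/\delta_{i+1}=2D^3\delta_{i+1}$ to~\eqref{eq:adm}. Since $O(\eps_{p+1})+2D^3\delta_{p+1}\le\delta_{p+2}$, the claim follows.

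\step{The random process.}
We embed the rounds in order. In round $i$, the map $\phi$ is always the one defined by the earlier rounds, and each piece receives a map that is admissible with respect to $\phi$. Every face is within distance $1$ of at most one piece of the round. So if $\phi$ is $i$-good, then the map obtained after round $i$ is $(i+1)$-good.

In round $0$ we take the blocks in turn. Call $\omega\in B_j$ available if it is admissible, injective, lies in the support of $w^\emptyset[N_j]$, and avoids the reserves and all vertices used so far. Choose an available $\omega$ uniformly at random. At most $2\zeta|P|$ vertices of each part $P$ are forbidden. By Lemma~\ref{lem:count}, the maps that send a given vertex of $N_j$ to a forbidden vertex have weight at most $2\zeta+O(\eps)$. With~\eqref{eq:adm}, the unavailable members of $B_j$ have weight at most
\[
D(2\zeta+O(\eps))+\delta_{p+2}+O(1/n)\le\kappa/2 .
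\]
In particular at least $\eta n^{|N_j|}$ maps are available. The function $w^\emptyset[N_j]$ is constant on its support and has mean at most $2$. Thus any given set $B_j'\subseteq B_j$ of weight at least $\kappa$ is hit with probability at least $\kappa/4$, whatever happened before. By Chernoff's inequality, with probability $1-o(1)$ all tests have the required number of hits.

In round $i\ge1$, let $C_x$ be the set of admissible images $v$ of $x$ with $w_x^\phi(v)>0$, so $C_x\subseteq P_x$. As long as some unembedded $x$ of this round has at least $\eta n$ unused vertices in $C_x$ outside the reserves, embed the first such $x$ to one of them, uniformly at random. When no such $x$ exists, the process \emph{fails} if more than $\eta n$ vertices of the round remain. Otherwise embed each remaining $x$ in turn to a uniformly random unused vertex of $C_x\cap Z_x$. By \ref{G2} and~\eqref{eq:adm},
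\[
\Ex\,\one_{C_x\cap Z_x}w_x^\phi\ge\frac{\gamma}{3p}-\eps_i-\delta_{p+2}\ge\frac\gamma{4p},
\]
so $|C_x\cap Z_x|\ge2\eta n$. The reserves $P^i$ were not used earlier, so there are always at least $\eta n$ choices.

\step{Failure is unlikely.}
Fix $Y\subseteq V$. Say that a step, in which a piece $W$ receives $\omega$, \emph{harms} $Y$ if some $x\notin W\cup\dom\phi$ adjacent to $W$ has
\[
|\Ex\,\one_Y(w_x^{\phi\cup\omega}-w_x^\phi)|\ge\gamma/(4p).
\]
In each step $\omega$ is uniform on a set of at least $\eta n^{|W|}$ maps. By~\eqref{eq:mix}, the step harms $Y$ with conditional probability $O(\eps_p/(\gamma\eta))\le\eps_{p+1}$. There are at most $n$ steps. So the probability that some $Y$ is harmed in at least $\eta n/D^2$ steps is at most $2^n\cdot2^n\cdot\eps_{p+1}^{\eta n/D^2}=o(1)$.

Suppose that the process fails in round $i$, and let $Y$ be the set of unused vertices outside the reserves at that moment. Let $x$ be a remaining vertex of the round. By \ref{E1} we have $\Ex\,\one_Yw_x\ge\gamma/2$. On the other hand $|C_x\cap Y|<\eta n$, so
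\[
\Ex\,\one_Yw_x^\phi\le\Lambda^D\eta+\delta_{p+2}\le\gamma/4 .
\]
This quantity therefore dropped by at least $\gamma/(4p)$ in one of the rounds $0,\dots,i-1$. The drop was caused by a single piece adjacent to $x$, whose step harmed $Y$. Each piece is adjacent to at most $D^2$ vertices, so $Y$ was harmed at least $\eta n/D^2$ times. Hence the process fails with probability $o(1)$, and the lemma follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:blowup} and~\ref{thm:main}}

We first outline the proof of Theorem~\ref{thm:blowup}. We split almost all of $V$ into groups by Lemma~\ref{lem:group}, set aside a small set $R\subseteq V$, and select a small set $Y$ of roots. Most of these roots have a default image in $R$, and the others are called holes. We then build a frame for $F-Y$ by labelling first the links of $Y$, then the other vertices, and then the batches. Lemma~\ref{lem:embed} embeds $F-Y$ and leaves in each group exactly as many vertices outside $R$ uncovered as the group has holes. Each uncovered vertex displaces a default image, which in turn fills a hole.

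Now let $k,t,\Delta,\alpha,\beta,c$ be given. By \ref{B1} we have $r\le1/\beta$. Put $D=2^k\Delta$, choose
\[
\nu\ll\gamma\ll\mu\ll\xi\ll\kappa\ll\alpha,\beta,c,1/D,1/t,
\]
and let $\delta=\nu^{1/4}$. For each $\ell$ let $\Lambda(\ell)=\ell/\nu^2$ and choose $\eps(\ell)\ll1/\Lambda(\ell)$. Let $L$ be given by Lemma~\ref{lem:reg}, choose $\rho\ll\nu,1/L$, and let $n$ be large. Apply Lemma~\ref{lem:reg} to $H$ to obtain $\ell$, $\chi$ and $H^*$, and write $\Lambda=\Lambda(\ell)$ and $\eps=\eps(\ell)$. In this section $o(1)$ stands for a quantity bounded by $\eps+\rho+1/n$ times a constant depending on $\Lambda$, $D$ and $t$. Every such quantity below is smaller than $\nu$ in absolute value.

\step{Choose the groups and the roots.}
Up to isomorphisms that preserve the classes, the number of possible links is bounded in terms of $D$ and $r$. So for each $i$ there is a set $X_i^*\subseteq X\cap X_i$ of at least $\sqrt\xi\,n$ vertices with isomorphic links. We identify the sets $N(x)$, $x\in X_i^*$, by such isomorphisms. For $v\in V_i$ let $A_v\subseteq V^{N(x)}$ be the set of maps counted in \ref{B3}. Then $\Pro(A_v)\ge\alpha$, and $\one_{A_v}$ is a product of functions each depending on one link edge.

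Apply Lemma~\ref{lem:group} repeatedly inside each $V_i$ until fewer than $\xi n$ of its vertices remain. The sets extracted are the \emph{groups}, and the remaining vertices are \emph{exceptional}. Each group has at least $\alpha\xi n/4$ vertices, so there are at most $4/(\alpha\xi)$ groups. Let $M=\lceil\mu n\rceil$ and $z=\lceil\gamma n\rceil$. By random sampling, each group $U$ has a subset $R_U$ of size $M$ such that
\begin{equation}\label{eq:RU}
\text{for each $v\in U$, all but at most $\alpha M/8$ vertices $u\in R_U$ satisfy }\Pro(A_u\cap A_v)\ge4\kappa .
\end{equation}
Put $U^-=U\setminus R_U$, and let $R$ consist of the exceptional vertices and all the sets $R_U$.

For each $u\in R\cap V_i$ choose a root $x_u\in X_i^*$. For each group $U\subseteq V_i$ choose $z$ further roots in $X_i^*$, the \emph{holes} of $U$. Let $Y$ be the set of chosen roots. We have $|R|\le|Y|\le2r\xi n$, so a greedy choice makes these roots distinct and pairwise at distance at least $6$. By construction,
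\begin{equation}\label{eq:balance}
|X_i\setminus Y|=\sum_{U\subseteq V_i}(|U^-|-z)\qquad\text{for every }i,
\end{equation}
where the sum is over groups. Define $f_x=\one_{A_u}$ if $x=x_u$, and $f_x=\frac1M\sum_{u\in R_U}\one_{A_u}$ if $x$ is a hole of $U$. In both cases $\Ex f_x\ge\alpha$.

\step{Define labels and risks.}
The set $R$ and the sets $U^-$ partition $V$ into sets of size at least $\gamma n$. Split each of these sets according to the colours that $\chi$ gives to its vertices, and merge all pieces of size less than $n/\Lambda$ into the largest piece of the same set. This gives our parts, all of size at least $n/\Lambda$. Each part inherits a colour from its largest piece. At most $(1/\gamma)\ell n/\Lambda\le\nu n$ vertices have a colour different from that of their part.

Let $I=V(F)\setminus Y$. Let $\cK$ consist of the singletons in $I$ and the nonempty subsets of the sets $e\setminus Y$, $e\in E(F)$. Each vertex lies in at most $D$ faces. Let $\cE$ be the set of edges of $F$ disjoint from $Y$.

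We shall give each vertex $x\in I$ a part $P_x$ as its \emph{label}, and each larger face a colour. A \emph{random label} is the part $P$ with probability $|P|/n$, or a uniformly random colour, respectively. Different faces receive independent random labels. An injective $u\in V^S$ induces a label on $S$, namely the part containing its image if $|S|=1$, and $\chi(u(S))$ otherwise.

If $S$ has a label $a$, let $w_S(u)$ be the reciprocal of the probability of $a$ when $u$ is injective and induces $a$, and let $w_S(u)=0$ otherwise. By Lemma~\ref{lem:reg}, every labelling of $\cK$ defines a $(D,\Lambda,\eps)$-frame. Suppose that $u$ is injective on each face of a family $\cF$, and let $\tau_u$ be the labelling of $\cF$ that it induces. For a random labelling $\tau$ of $\cF$ and any function $\Phi$ we have
\begin{equation}\label{eq:ident}
\Ex_\tau\,\Phi(\tau)\prod_{S\in\cF}w_S(u_S)=\Phi(\tau_u).
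\end{equation}

For $e\in\cE$, let $h_e$ and $m_e$ be the weights of the sets of edges and of non-edges in $V^e$, and let $\psi_e=\min\{h_e,m_e\}$. These are functions of the labels of the faces in $e$, and $h_e+m_e=1+o(1)$ by Lemma~\ref{lem:count}. Call a labelling of these faces positive if, after parts are replaced by their colours, it is the colour vector of an edge of $H^*$. Bound $\psi_e$ by $m_e$ for positive labellings and by $h_e$ for the others. Then~\eqref{eq:ident} bounds $\Ex_\tau\psi_e$ by the proportion of $u\in V^e$ that are injective and for which positivity of $\tau_u$ disagrees with $\one_H(u)$. Therefore $\Ex_\tau\psi_e\le(k+1)\nu$.

We choose the labels in steps. Each step labels some unlabelled faces, which together cover at most $tD$ vertices. The \emph{risk} $q_e$ of $e\in\cE$ is the expectation of $\psi_e$ when the labels chosen so far are kept and all others are random. A choice is \emph{safe} if it increases no risk by a factor of more than $\gamma^{-2}$. A step affects at most $tD\Delta$ edges, so by Markov's inequality
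\begin{equation}\label{eq:safe}
\text{a random choice is unsafe with probability at most }tD\Delta\gamma^2\le\gamma/4 .
\end{equation}
We shall only make safe choices. Each edge is affected by fewer than $2^k$ steps, so at all times
\begin{equation}\label{eq:risk}
q_e\le\gamma^{-2^{k+1}}(k+1)\nu\le\delta^2 .
\end{equation}

\step{Label the links.}
For $x\in Y$, the \emph{link faces} of $x$ are the nonempty subsets of its link edges. We label them in one step. No edge meets two of the sets $N(x)$, $x\in Y$, so the safety of this step does not depend on the other links. Call a labelling $\sigma$ of the link faces \emph{proper} if it is safe and uses no part contained in $R$. A random $\sigma$ is improper with probability at most $\gamma/4+2Dr\xi\le\kappa/2$.

For $f\colon V^{N(x)}\to[0,1]$ put $\langle f\rangle_\sigma=\Ex\,f\prod_Sw_S$, where the product is over the link faces. Lemma~\ref{lem:count} gives $\langle f\rangle_\sigma\le2$. Suppose that $f$ is supported on a union of sets $A_v$. All maps in $A_v$ are injective on each link edge, so $\Ex_\sigma\langle f\rangle_\sigma=\Ex f$ by~\eqref{eq:ident}. It follows that
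\begin{equation}\label{eq:reverse}
\Pro\big(\sigma\text{ is proper and }\langle f\rangle_\sigma\ge\tfrac12\Ex f\big)\ge\tfrac14\Ex f-\tfrac12\kappa .
\end{equation}
Independently for each $x\in Y$, choose a random labelling $\sigma_x$ conditioned on being proper and on
\begin{equation}\label{eq:cond}
\langle f_x\rangle_{\sigma_x}\ge\alpha/2\ \text{ if $x$ is a hole},\qquad\langle f_x\rangle_{\sigma_x}\ge2\kappa\ \text{ otherwise}.
\end{equation}
By~\eqref{eq:reverse}, we are conditioning on an event of probability at least $\alpha/5$. Every part outside $R$ lies in one class $V_i$, and $f_x$ is supported on partite maps. So each vertex of $N(x)$ receives a part in the correct class.

Each vertex of $N(x)$ receives a given part $P$ with probability at most $5|P|/(\alpha n)$, and there are at most $2Dr\xi n$ such vertices altogether. By Hoeffding's inequality, with high probability
\begin{equation}\label{eq:load}
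\text{each part $P$ is the label of at most $\sqrt\xi\,|P|$ vertices of }\textstyle\bigcup_{x\in Y}N(x).
\end{equation}
For a group $U$, let $B_U$ be the set of maps $\omega$ that lie in $A_u$ for at least $\alpha M/4$ vertices $u\in R_U$. For $v\in U$ and $\omega\in B_U$ define
\[
J(v,\omega)=\{u\in R_U:\ \omega\in A_u\text{ and }\langle\one_{A_u\cap A_v}\rangle_{\sigma_{x_u}}\ge2\kappa\}.
\]
By~\eqref{eq:RU}, at least $\alpha M/8$ vertices $u\in R_U$ have $\omega\in A_u$ and $\Pro(A_u\cap A_v)\ge4\kappa$. For such a vertex, the event in~\eqref{eq:reverse} with $f=\one_{A_u\cap A_v}$ is contained in the event on which $\sigma_{x_u}$ was conditioned. So these vertices lie in $J(v,\omega)$ independently, each with probability at least $\kappa/2$. There are at most $n^{D+1}$ pairs $(v,\omega)$, so by Chernoff's inequality, with high probability
\begin{equation}\label{eq:J}
|J(v,\omega)|\ge\alpha\kappa M/32\qquad\text{for all groups $U$, all $v\in U$ and all $\omega\in B_U$}.
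\end{equation}
Fix labellings $\sigma_x$ satisfying~\eqref{eq:load} and~\eqref{eq:J}.

\step{Label the other vertices.}
A vertex that is already labelled is assigned to the group containing its part. By~\eqref{eq:balance} and~\eqref{eq:load}, we can assign the other vertices of each $X_i\setminus Y$ to groups in $V_i$ so that each group $U$ receives exactly $|U^-|-z$ vertices in total. We label these vertices one at a time.

Call a part $P$ full if it is already the label of at least $(1-\gamma/2)|P|$ vertices. The full parts in $U^-$ cover at most $|U^-|-z+\gamma n/2$ vertices. So with probability at least $\gamma/2$, a random label is a part in $U^-$ that is not full. By~\eqref{eq:safe}, some such label is safe, and we give it to the current vertex, where $U$ is the group of that vertex. At the end, each part $P$ is the label of at most $(1-\gamma/3)|P|$ vertices.

\step{Label the batches.}
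Every batch either lies in the star of a vertex of $Y$ or is contained in $\cE$. We treat the batches $E_j\subseteq\cE$ in their given order. For each we label the remaining faces of its edges so that $m_e\le\delta$ for all $e\in E_j$.

Let $\cF$ be the family of faces contained in edges of $E_j$, and let $\cF_0$ consist of those already labelled. Each member of $\cF_0$ is a singleton or lies in an edge of an earlier batch. Indeed, if $E_j$ lies in the star of a vertex of $X\setminus Y$, then it is disjoint from the stars of $Y$, and otherwise all these stars precede $E_j$. Consequently $\prod_{S\in\cF_0}w_S$ is a multiple, by a factor of at most $\Lambda^{t2^k}$, of the indicator of an $\cS_j$-cylinder of partite maps. Its mean is $1+o(1)$ by Lemma~\ref{lem:count}.

Label $\cF\setminus\cF_0$ at random, and consider
\[
b=\Ex_{u\in V^{W_j}}\prod_{e\in E_j}\one_H(u_e)\prod_{S\in\cF}w_S(u_S).
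\]
By~\eqref{eq:ident} and \ref{B2}, the expectation of $b$ over the new labels is at least $c-o(1)$. For each $e\in E_j$ we have $b\le h_e+o(1)$, as we see by dropping the other indicators and applying Lemma~\ref{lem:count} to the faces not contained in $e$. Also $h_e\le2$, so $m_e>\delta$ implies $h_e\le2\psi_e/\delta$. Therefore
\[
b\le2\cdot\one[m_e\le\delta\text{ for all }e\in E_j]+\frac2\delta\sum_{e\in E_j}\psi_e+o(1).
\]
Take expectations and use~\eqref{eq:risk}. The event that $m_e\le\delta$ for all $e\in E_j$ has probability at least $(c-2t\delta-o(1))/2\ge c/3$. By~\eqref{eq:safe} it contains a safe choice, which we fix. After the last batch, all of $\cK$ is labelled.

\step{Embed $F-Y$.}
We apply Lemma~\ref{lem:embed} to the resulting frame, with $\gamma/3$ in place of $\gamma$ and $\zeta=\sqrt\xi$. We have already secured \ref{E1} and \ref{E2}. The blocks are the sets $N(x)$, $x\in Y$. The target of $N(x_u)$ is $A_u$, and the target of $N(x)$ for a hole $x$ of $U$ is $B_U$. For each group $U$, each $v\in U$ and each $\omega\in B_U$ there is one test. It consists of the blocks $N(x_u)$ with $u\in J(v,\omega)$ and the sets $A_u\cap A_v$.

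It remains to check the weights, whose definition also involves the faces in $N(x)$ that are not link faces. No such face is contained in a link edge. So by Lemma~\ref{lem:count}, the weight of $A_u\cap A_v$ equals $\langle\one_{A_u\cap A_v}\rangle_{\sigma_x}+o(1)$, and likewise for $A_u$. Hence the sets in the tests and the targets $A_u$ have weight at least $\kappa$. If $x$ is a hole of $U$, then $f_x\le\one_{B_U}+\alpha/4$, and $f_x$ is an average of functions $\one_{A_u}$. By~\eqref{eq:cond}, the weight of $B_U$ is at least $\alpha/2-\alpha/4-o(1)\ge\kappa$. Together with~\eqref{eq:load} and~\eqref{eq:J}, this gives \ref{E3} and \ref{E4}.

We obtain a partite embedding $\phi$ of $F-Y$ into $H-R$. It leaves exactly $z$ vertices of each set $U^-$ uncovered.

\step{Finish the absorption.}
In each group $U$, pair the $z$ uncovered vertices of $U^-$ with the $z$ holes. Let $(v,x)$ be such a pair and put $\omega=\phi_{N(x)}\in B_U$. By the test for $(v,\omega)$, at least $\alpha\kappa^2M/256\ge z$ vertices $u\in R_U$ satisfy
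\[
\phi_{N(x)}\in A_u\qquad\text{and}\qquad\phi_{N(x_u)}\in A_v .
\]
Choose such a vertex $u$ for each pair, using distinct vertices for distinct pairs. Map $x$ to $u$ and $x_u$ to $v$. For every $u\in R$ that was not chosen, map $x_u$ to $u$, recalling that $\phi_{N(x_u)}\in A_u$.

This extends $\phi$ to a partite bijection $V(F)\to V$. Every edge of $F$ outside $\cE$ contains exactly one vertex of $Y$, and it is mapped to an edge of $H$ by the definition of the sets $A_v$. This proves Theorem~\ref{thm:blowup}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:blowup} with $r=1$. Let $E_j$ be a batch, let $K$ be an $\cS_j$-cylinder and let $e\in E_j$. Since $e$ is $\cQ$-attached to the earlier batches, there is an identification of $e$ with $[k]$ under which fixing the coordinates outside $e$ turns $K$ into a $\cQ$-cylinder. So at most $(1-d)|K|+\rho n^{|W_j|}$ members of $K$ fail to map $e$ onto an edge. Thus $E_j$ is $(t\rho,c)$-extendable with $c=1-t(1-d)>0$.

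The link of each vertex of $H$ has at least $\alpha\binom n{k-1}$ edges. By the supersaturated form of Erd\H os's theorem~\cite{Erd}, it contains $\Omega(n^m)$ copies of every $(k-1)$-partite $(k-1)$-graph on $m\le k\Delta$ vertices. This gives \ref{B3} with a constant depending only on $\alpha$, $k$ and $\Delta$.
\end{proof}

\section{Proofs of Corollary~\ref{cor:cherry} and Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of Corollary~\ref{cor:cherry}]
Put $t=1$ in cases (i) and (ii). In case (iii) we may assume $t\le\Delta$. For the cherry family, an edge is attached to a set $E'$ exactly when one of its pairs lies in no edge of $E'$. Greedily choose a set $X$ of $\Omega(n)$ vertices with bipartite links and pairwise distance at least $4$, and call the edges meeting $X$ star edges. List the star edges first, one per batch. This is allowed, because the pair $ab$ of a star edge $xab$ with $x\in X$ lies in no other star edge.

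It suffices to show that for every nonempty set $\cC$ of other edges, some pair lies in no star edge and in at least one and at most $t$ members of $\cC$. These members can then form the last batch of $\cC$, so by induction $X$ is a root set of a $(\cQ,t)$-ordering, and Theorem~\ref{thm:main} applies.

In case (i) such a pair clearly exists. In case (iii), take any $e\in\cC$. It meets at most one star, so if all three of its pairs lay in star edges, they would form a triangle in a bipartite link.

In case (ii), suppose that every pair in a member of $\cC$ lies in a second member of $\cC$ or in a star edge. Let $ab$ be a link edge of some $x\in X$ that lies in a member of $\cC$. Walk around $a$ through the triangles containing it, starting from that member and moving away from $ab$. We stay in $\cC$ until we cross a pair $aa'$ into a star edge. This edge must be $xaa'$, with $a'\ne b$. So the link of $x$ has a second edge at $a$, and this edge also lies in a member of $\cC$.

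Repeating the argument shows that the link of $x$ is a cycle, all of whose edges lie in members of $\cC$. Add to $\cC$ the stars of all such $x$. In the resulting nonempty set of triangles, each pair that is covered is covered twice. As the surface is connected, this set is all of $E(F)$ and the boundary is empty, a contradiction.
\end{proof}

Both parts of Theorem~\ref{thm:sharp} come from unsolvable systems of linear constraints. We say that a family of subsets of a $k$-set $e$ \emph{escapes} $\cQ$ if no bijection $e\to[k]$ maps each of its members into a member of $\cQ$.

\begin{lemma}\label{lem:avoid}
Let $C$ be a $k$-graph, $\cC\subseteq E(C)$ and $q\ge2$. For each $e\in\cC$, let $\cS_e$ be a family of proper subsets of $e$ of size at least $2$ that escapes $\cQ$. Let $a_{e,S}\in\{1,-1\}$ for $S\in\cS_e$, and let $B_e\subseteq\mathbb Z_q$ with $|B_e|\ge dq$. Suppose that no assignment $y$ of elements of $\mathbb Z_q$ to the subsets of $V(C)$ satisfies $\sum_{S\in\cS_e}a_{e,S}\,y(S)\in B_e$ for all $e\in\cC$. Then $C$ is $d$-avoidable.
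\end{lemma}

\begin{proof}
Let $V(C)=[r]$ and $\sigma\ll1-\alpha,1/r$. Choose disjoint sets $V_1,\dots,V_r\subseteq V$ of size $\lceil\sigma n\rceil$. Give each subset $T$ of $V$ with $2\le|T|<k$ an independent uniformly random value $y(T)\in\mathbb Z_q$. For $e\in\cC$, let $u\in\prod_{i\in e}V_i$ form an edge of $H$ if and only if $\sum_{S\in\cS_e}a_{e,S}\,y(u(S))\in B_e$. All $k$-sets not of this form are edges. Then $\delta_1(H)\ge\alpha\binom n{k-1}$, and $H$ has no copy of $C$ with vertex $i$ in $V_i$ for all $i$.

By Hoeffding's inequality and a union bound over the $2^{jn^{j-1}}$ choices of $\pm1$-valued test functions, with high probability each function $q\cdot\one[y=a]$ on $j$-tuples has cut distance tending to $0$ from the constant $1$. Split a given $\cQ$-cylinder into boundedly many $\cQ$-cylinders, according to which set $V_i$, if any, contains each coordinate. We only need to consider those lying in $\prod_{i\in e}V_i$ for some $e\in\cC$ and some identification of $e$ with $[k]$.

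Choose an inclusion-maximal $S\in\cS_e$ that lies in no member of $\cQ$. No other member of $\cS_e$ contains $S$. So by Lemma~\ref{lem:count}, even after prescribing the values $y(u(S'))$ for all other $S'\in\cS_e$, the value $y(u(S))$ is equidistributed on the cylinder, up to an error of $o(n^k)$ tuples. Hence $H$ is $(\rho,d,\cQ)$-dense for large $n$.

To construct $F$, put $n'=n-\lfloor\sigma n/2\rfloor$ and let $m$ be an integer with $m(\sigma/2)^r\ge16r$. Sample $mn$ independent uniformly random tuples from $[n']^r$. By Chernoff's inequality and a union bound over at most $2^{rn}$ choices, with high probability each product of $r$ subsets of $[n']$ of size at least $\sigma n/2$ contains at least $n$ of the tuples.

Delete the tuples that have a repeated entry, share two vertices with another tuple, or contain a vertex lying in more than $8m^2r^2$ tuples. The expected number deleted is at most $n/4+O(1)$, so we may assume that fewer than $n$ are deleted. Place a copy of $C$ on each remaining tuple and add $n-n'$ isolated vertices. The resulting $F$ has bounded degree. Under any bijection $V(F)\to V$, the preimage of each $V_i$ contains at least $\sigma n/2$ vertices of $[n']$, so some remaining tuple is mapped into $V_1\times\dots\times V_r$. Thus $H$ does not contain $F$.
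\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) If $C$ is not $\cQ$-simple, then there is a nonempty set $\cC$ of edges none of which is $\cQ$-attached to the others. Otherwise we could build an ordering from its end. For $e\in\cC$ let $\cS_e$ consist of the subsets of $e$ of size at least $2$ that lie in another member of $\cC$. Every singleton lies in a member of $\cQ$, so $\cS_e$ escapes $\cQ$.

Each set $S$ that occurs belongs to at least two of the families $\cS_e$. Divide these families into pairs and at most one triple, and use the signs $(1,-1)$ and $(1,1,1)$. Then $\sum_ea_{e,S}\equiv0\pmod3$. Let $q=3$, let $B_e=\{1\}$ for one edge of $\cC$, and let $B_e=\{0\}$ for the others. Adding all constraints gives $0=1$, so Lemma~\ref{lem:avoid} applies with $d=1/3$.

(b) We may assume that $[k-1]\notin\cQ$. Our $k$-graph is a variant of the $k$-graph $M_{\cQ}$ of~\cite{ACHPS}. Let $N$ be large. For $p\in[N]^{\cQ}$ and $i\in[k]$, let $p^i$ be the restriction of $p$ to $\{A\in\cQ:i\notin A\}$. For $p\in[N]^{\cQ}$ and $j\in[t]$, let $C$ have the edge
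\[
e(p,j)=\{(1,p^1),\dots,(k-1,p^{k-1}),(k,j,p^k)\},
\]
which we identify with $[k]$ by first entries. If $p(A)\ne p'(A)$, then $e(p,j)$ and $e(p',j')$ can meet only in positions belonging to $A$. So the batches $\{e(p,j):j\in[t]\}$, in any order, form a $(\cQ,t)$-ordering.

Let $\cS'$ be the family of sets of size at least $2$ that lie in a member of $\cQ$, and let $\cS_e=\cS'\cup\{[k-1]\}$ for every edge $e$. This family is larger than $\cS'$, so it escapes $\cQ$. Take $q=t$, let all signs be $1$, and let $B_{e(p,j)}=\mathbb Z_t\setminus\{b_{p,j}\}$, where the $b_{p,j}\in\mathbb Z_t$ are independent and uniformly random.

If $S\subseteq A\in\cQ$, then the subset of $e(p,j)$ in the positions $S$ does not depend on $p(A)$. So at most $2^ktN^{|\cQ|-1}$ subsets of $V(C)$ arise from $\cS'$. Fix the values of $y$ on all of them. The $t$ edges of a batch share their first $k-1$ vertices, and each of these edges forbids one value of $y$ on this common set. With probability $t!/t^t$, independently for different batches, all $t$ values are forbidden. Hence the constraints have a solution with probability at most
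\[
t^{2^ktN^{|\cQ|-1}}\big(1-t!/t^t\big)^{N^{|\cQ|}},
\]
which is less than $1$ for large $N$. For a suitable choice of the $b_{p,j}$, Lemma~\ref{lem:avoid} applies with $d=1-1/t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACHPS} E.~Aigner-Horev, D.~Conlon, H.~H\`an, Y.~Person and M.~Schacht, Quasirandomness in hypergraphs, \emph{Electron. J. Combin.} 25 (2018), Paper 3.34.
\bibitem{AL} E.~Aigner-Horev and G.~Levy, Tight Hamilton cycles in cherry-quasirandom 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 30 (2021), 412--443.
\bibitem{APS1} P.~Ara\'ujo, S.~Piga and M.~Schacht, Localized codegree conditions for tight Hamilton cycles in 3-uniform hypergraphs, \emph{SIAM J. Discrete Math.} 36 (2022), 147--169.
\bibitem{APS2} P.~Ara\'ujo, S.~Piga and M.~Schacht, A generalisation of Dirac's theorem to uniformly dense hypergraphs, arXiv:2612.37823.
\bibitem{BMPP} J.~B\"ottcher, R.~Montgomery, O.~Parczyk and Y.~Person, Embedding spanning bounded degree graphs in randomly perturbed graphs, \emph{Mathematika} 66 (2020), 422--447.
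\bibitem{CHL} Y.~Chen, J.~Han and X.~Liu, Tight Hamiltonian cycles in uniformly dense 3-graphs, arXiv:2608.14338.
\bibitem{CS} Y.~Cheng and K.~Staden, Transversals via regularity, arXiv:2306.03595.
\bibitem{CGW} F.~R.~K.~Chung, R.~L.~Graham and R.~M.~Wilson, Quasi-random graphs, \emph{Combinatorica} 9 (1989), 345--362.
\bibitem{EJ} S.~Ehard and F.~Joos, Decompositions of quasirandom hypergraphs into hypergraphs of bounded degree, arXiv:2011.05359.
\bibitem{ES} G.~Elek and B.~Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, \emph{Adv. Math.} 231 (2012), 1731--1772; arXiv:0810.4062.
\bibitem{Erd} P.~Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{FS} J.~Fox and B.~Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.
\bibitem{GH} L.~Gan and J.~Han, Hamiltonicity in cherry-quasirandom 3-graphs, \emph{European J. Combin.} 102 (2022), 103457.
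\bibitem{Kee} P.~Keevash, A hypergraph blow-up lemma, \emph{Random Structures Algorithms} 39 (2011), 275--376.
\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, Blow-up lemma, \emph{Combinatorica} 17 (1997), 109--123.
\bibitem{LS} R.~Lang and N.~Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891.
\bibitem{LM1} J.~Lenz and D.~Mubayi, Perfect packings in quasirandom hypergraphs I, \emph{J. Combin. Theory Ser. B} 119 (2016), 155--177.
\bibitem{LM2} J.~Lenz and D.~Mubayi, Perfect packings in quasirandom hypergraphs II, \emph{Combin. Probab. Comput.} 25 (2016), 595--611.
\bibitem{LMM} J.~Lenz, D.~Mubayi and R.~Mycroft, Hamilton cycles in quasirandom hypergraphs, \emph{Random Structures Algorithms} 49 (2016), 363--378.
\bibitem{LWZ} H.~Lin, G.~Wang and W.~Zhou, Sharp diagonal thresholds for tight Hamilton cycles in uniformly dense 3-graphs, arXiv:2607.23748.
\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, Perfect matchings in $\eps$-regular graphs and the blow-up lemma, \emph{Combinatorica} 19 (1999), 437--452.
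\bibitem{RS} V.~R\"odl and M.~Schacht, Regular partitions of hypergraphs: regularity lemmas, \emph{Combin. Probab. Comput.} 16 (2007), 833--885.
\bibitem{Shu} X.~Shu, Tight Hamilton cycles in linearly quasirandom 3-graphs, arXiv:2607.21568.
\bibitem{Tow} H.~Towsner, $\sigma$-algebras for quasirandom hypergraphs, \emph{Random Structures Algorithms} 50 (2017), 114--139.
\end{thebibliography}

\end{document}
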